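\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{claim*}{Claim}
\numberwithin{equation}{subsection}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\X}{\mathfrak X_t}
\newcommand{\Cu}{\mathcal S}
\newcommand{\Ir}{\mathcal I}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PGL}{\operatorname{PGL}(2,\Z)}
\newcommand{\PSL}{\operatorname{PSL}(2,\Z)}

\title[Subgroups of the modular group acting on real characters]
{Ergodicity and rigidity for subgroups of the modular group
acting on real characters of a one-holed torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be the automorphism group of the polynomial
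\[\kappa(x,y,z)=x^2+y^2+z^2-xyz-2.\]
For $t>-2$, $t\ne2$, Goldman divided the real level set $\kappa=t$ into a
part where $\Gamma$ acts properly and a closed part $\X$ where it acts
ergodically. We prove that every infinite normal subgroup $H$ of $\Gamma$,
and more generally every confined subgroup, is strongly ergodic on $\X$.
Each $H$--orbit in $\X$ is either dense, or closed and discrete, and the
traces of simple closed curves decide which. Up to scale, the only ergodic
$H$--invariant Radon measures on $\X$ are area and the counting measures on
closed discrete orbits. The group $H$ need not contain any power of a Dehn
twist. For $t>2$, a finitely generated subgroup is ergodic on $\X$ exactly
when its index is finite.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a one-holed torus and let $X,Y$ be free generators of $\pi_1(M)$.
The traces $x,y,z$ of $X,Y,XY$ identify the $\operatorname{SL}(2,\C)$--character
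variety of $M$ with $\C^3$, and the trace of the boundary is
\[\kappa(x,y,z)=x^2+y^2+z^2-xyz-2.\]
The polynomial automorphisms preserving $\kappa$ form a group
$\Gamma\cong\PGL\ltimes\Sigma$. Here $\PGL$ comes from the mapping class
group of $M$, and $\Sigma\cong\Z/2\oplus\Z/2$ changes the signs of pairs of
coordinates.

Throughout, $t>-2$ and $t\neq2$. Then $S_t=\kappa^{-1}(t)\cap\R^3$ is a smooth
surface with a smooth positive $\Gamma$--invariant area measure $\lambda$. Put
$\Omega=\Gamma\cdot(-\infty,-2)^3$ and
\[
\X=\begin{cases} S_t\cap[-2,2]^3 & \text{if } -2<t<2,\\
S_t-\Omega & \text{if } t>2.\end{cases}
\]
For $t<2$ this is a sphere of $\operatorname{SU}(2)$--characters. For $t>2$ it
is noncompact, and for $2<t\le18$ it is all of $S_t$. The main theorem of
Goldman~\cite{G03} says that $\Gamma$ is ergodic on $\X$ and acts properly on
$S_t-\X$. We replace $\Gamma$ by much smaller groups, and we describe all
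orbits and all invariant Radon measures in $\X$.

Call a subgroup $H\subset\Gamma$ \emph{confined} if some finite set of elements
of infinite order meets every conjugate of $H$. Subgroups of finite index and
infinite normal subgroups are confined. Call the six characters in $S_t$ with
two vanishing coordinates \emph{dihedral}. Call a character in $\X$
\emph{irrational} if it is not dihedral and some essential nonperipheral simple
closed curve has trace $2\cos2\pi\alpha$ with $\alpha\in\R-\Q$; that is, the
curve maps to an elliptic element of infinite order.

\begin{thm*}
Let $t>-2$, $t\ne2$, and let $H\subset\Gamma$ be a confined subgroup.
\begin{itemize}
\item The action of $H$ on $(\X,\lambda)$ is ergodic, and indeed strongly
ergodic.
\item The $H$--orbit of every irrational character is dense in $\X$. Every
other $H$--orbit in $\X$ is closed and discrete.
\item Every ergodic $H$--invariant Radon measure on $\X$ is a multiple either
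of $\lambda$ or of the counting measure on a closed discrete orbit.
\end{itemize}
\end{thm*}

A largeness hypothesis on $H$ is needed. For $t>2$, a subgroup which is ergodic
on $\X$ must have the whole circle as its limit set
(Proposition~\ref{prop:converse}). Thus among finitely generated subgroups the
hypothesis is then sharp. The value $t=2$ must also be excluded, since the
index four subgroup $\PGL$ preserves one of the four noncompact sheets of that
level set.

The proof starts, as in \cite{G97,G03}, from the Dehn twist $T$ about $X$,
which rotates each ellipse $x=\text{constant}$. The group $H$ may contain no
nontrivial power of $T$. But for each $j$ it contains an element
$T^{-j}\gamma T^j$, with $\gamma$ in a fixed finite set. Such an element moves
a point along its ellipse, throws it to another ellipse, and rotates it back
at a different speed. The new speed depends nonlinearly on the position of the
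point, precisely because $t\ne2$. An exponential sum estimate then shows that
these elements spread a single irrational character into an absolutely
continuous measure. Strong ergodicity comes from the action of the same
elements on cotangent directions. We use the trace-reduction theorem of
\cite{G03}, but not its ergodicity theorem.

For $t<2$ and $H=\Gamma$ the last two assertions are known. Orbit closures
were found by Previte--Xia~\cite{PX} and Cantat--Loray~\cite{CL}. Invariant,
and even stationary, probability measures were classified by
Cantat--Dupont--Martin-Baillon~\cite{CDM}. For $t>2$ their theorem puts every
finite invariant measure on finite orbits; it does not treat infinite measures.
Bouilly--Faraco--Maret~\cite{BFM} and Bouilly--Maret~\cite{BM} prove analogous
results for compact components in genus zero. In all of these works the acting
group contains Dehn twists. For $t>2$, strong ergodicity and the two
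classifications appear to be new even when $H=\Gamma$.

The closest work on normal subgroups concerns $\operatorname{SU}(2)$--characters
of closed surfaces of genus at least two. Funar--March\'e~\cite{FM} proved
ergodicity of the Johnson subgroup, which is generated by twists.
March\'e--Wolff~\cite{MW} proved that almost every orbit of any noncentral
normal subgroup is dense. The use of high powers of a twist to produce elements
of a normal subgroup appears in their work. For the one-holed torus, our theorem
gives ergodicity of such groups and determines every orbit closure. At the other
extreme, a single pseudo-Anosov class can fail to be ergodic on the sphere $\X$
(Forni--Goldman--Lawton--Matheus~\cite{FGLM}).

\medskip
\noindent\textbf{Notation and terminology.}
Write $\TT=\R/\Z$ and $e(s)=\exp(2\pi i s)$. A \emph{Radon measure} is a
positive Borel measure which is finite on compact sets. A \emph{weak limit} of
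such measures is taken against continuous functions of compact support.
Let $\lambda'$ be a probability measure on $\X$ equivalent to $\lambda$. The
action of $H$ is \emph{strongly ergodic} if, for any measurable sets $E_k$,
\[
\lambda'(E_k\,\triangle\,hE_k)\to0\ \text{ for all }h\in H
\quad\Longrightarrow\quad
\lambda'(E_k)\big(1-\lambda'(E_k)\big)\to0 .
\]
This does not depend on the choice of $\lambda'$. The usual definition of a
confined subgroup asks only for a finite set of nontrivial elements. We require
infinite order because $\Gamma$ has the finite normal subgroup $\Sigma$.

\section{The modular group and its subgroups}

This section recalls how $\Gamma$ permutes simple closed curves, and puts the
definition of a confined subgroup in the form we shall use.

\subsection{Simple closed curves}

Let $\Cu\cong\mathbb P^1(\Q)$ be the set of isotopy classes of essential
nonperipheral simple closed curves on $M$. Each $a\in\Cu$ has a trace
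polynomial $f_a\in\Z[x,y,z]$. The group $\Gamma$ acts transitively on $\Cu$
through $\PGL$, and
\[f_a\circ g=\pm f_{g^{-1}a}\qquad(g\in\Gamma).\]
It is generated by $\Sigma$, the permutations of the coordinates, and the Dehn
twist about $X$,
\[T(x,y,z)=(x,\,z,\,xz-y).\]
The group $\langle T\rangle$ has finite index in the stabilizer of $X$.

The set $\Cu$ is the vertex set of the Farey triangulation. The neighbors of
$X$ are the curves $X^jY$, with traces $y\circ T^j$. If $abc$ and $a'bc$ are
adjacent triangles, then $f_a+f_{a'}=f_bf_c$. The following consequence is
standard; compare Bowditch~\cite{Bo} and Tan--Wong--Zhang~\cite{TWZ}.

\begin{lemma}\label{lem:growth}
Let $abc$ be a Farey triangle. Suppose that, at some character,
$|f_b|,|f_c|>2$ and $|f_a|\le\max(|f_b|,|f_c|)$. Then $|f_d|>2$ for every
$d\in\Cu$ in the closed arc from $b$ to $c$ which avoids $a$.
\end{lemma}

\begin{proof}
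We have $|f_{a'}|\ge|f_b||f_c|-|f_a|>\max(|f_b|,|f_c|)$. So the hypothesis
passes from $(a,b,c)$ to $(b,c,a')$ and $(c,b,a')$. Every rational point of the
arc is reached after finitely many such steps.
\end{proof}

\subsection{Confined subgroups}

Since $\Gamma$ is virtually torsion-free, each infinite subgroup contains an
element of infinite order. So an infinite subgroup with only finitely many
conjugates is confined, as is any group containing it. One example is the
commutator subgroup of the level two congruence subgroup of $\PSL$, all of
whose nontrivial elements are pseudo-Anosov.

Let $D$ be the set of six dihedral characters, namely $(\pm\sqrt{t+2},0,0)$ and
their permutations. The generators of $\Gamma$ preserve $D$.

\begin{lemma}\label{lem:F}
Let $H$ be confined. There is a finite set $F\subset\Gamma$, meeting every
conjugate of $H$, such that each $\gamma\in F$ fixes $D$ pointwise and
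satisfies $\gamma X\ne X$ in $\Cu$.
\end{lemma}

\begin{proof}
Take a finite set as in the definition and replace its elements by their
$6!$--th powers. The resulting set $F'$ fixes $D$ pointwise and still meets
every conjugate of $H$. Each of its elements is nontrivial in $\PGL$, so fixes
at most two points of $\Cu$. Choose $g\in\Gamma$ so that no element of $F'$
fixes $gX$, and put $F=g^{-1}F'g$.
\end{proof}

From now on, unless stated otherwise, $H$ is confined and $F$ is as in the
lemma. Since $F$ meets $T^jHT^{-j}$, we can choose $\gamma_j\in F$ for each
$j\ge1$ so that
\begin{equation}\label{eq:hj}
h_j:=T^{-j}\gamma_jT^j\in H .
\end{equation}
The same set $F$ serves for every conjugate of $H$. We may therefore conjugate
$H$ without changing any object constructed from $F$.

\section{Structure of the level sets}

\subsection{Twist coordinates}

The equation of $S_t$ can be written $y^2+z^2-xyz=t+2-x^2$. Hence the open set
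\[A=\{(x,y,z)\in S_t\mid x^2<\min(4,t+2)\}\]
is an annulus fibered by ellipses. It is parametrized by
\begin{equation}\label{eq:coords}
x=2\cos2\pi\theta,\qquad y=2r\cos2\pi\phi,\qquad z=2r\cos2\pi(\phi+\theta).
\end{equation}
Here $\phi\in\TT$, the angle $\theta$ ranges over an open interval
$J\subset(0,\frac12)$ centered at $\frac14$, and $r=r(\theta)>0$ is given by
\[r^2=1+\frac{t-2}{4-x^2}.\]
Note that $r\ne1$. Up to a constant, $\lambda$ is $|dx\wedge dy/(2z-xy)|$, which
on $A$ equals $4\pi^2\,d\theta\,d\phi$. After normalizing $\lambda$ we have
\begin{equation}\label{eq:twist}
\lambda=d\theta\,d\phi,\qquad T(\theta,\phi)=(\theta,\phi+\theta)
\end{equation}
on $A$. In particular $\lambda(A)<\infty$.

We need two results of \cite{G03}, valid for $t>2$. First, each point of $S_t$
is $\Gamma$--equivalent to a point of $(-\infty,-2]^3$ or to a point with
$|x|\le2$ (Theorem~5.2.1 there, which builds on work of Kern-Isberner and
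Rosenberger). Second, points of $\Omega$ are characters of hyperbolic
three-holed spheres with geodesic boundary (Section~5.1 there), so they have
$|x|>2$. Together these give
\begin{equation}\label{eq:reduction}
\X=\Gamma\cdot\big(S_t\cap\{|x|\le2\}\big)\qquad(t>2).
\end{equation}

\begin{lemma}\label{lem:U}
The open subset $U=\Gamma\cdot A$ of $S_t$ lies in $\X$, and is dense and
conull in $\X$. If $t<2$, then $U=\X$.
\end{lemma}

\begin{proof}
If $t<2$, then $r<1$, and $A$ is the complement in $\X$ of the two points
$(\pm\sqrt{t+2},0,0)$. A permutation moves these into $A$. If $t>2$, then
$S_t\cap\{x=\pm2\}$ consists of the four lines $(y\mp z)^2=t-2$, which are
null. Along them $\partial\kappa/\partial z\ne0$, so they lie in the closure of
$A$. Now apply \eqref{eq:reduction}.
\end{proof}

\subsection{Trace functions along an ellipse}

\begin{lemma}\label{lem:trig}
Let $a\in\Cu-\{X\}$ and $\theta\in J$. Then $\phi\mapsto f_a(\theta,\phi)$ is a
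trigonometric polynomial of some degree $q\ge1$, in which the coefficient of
$e(q\phi)$ has absolute value $r(\theta)^q$.
\end{lemma}

\begin{proof}
The character \eqref{eq:coords} belongs to the representation
\[
X\longmapsto\begin{bmatrix}e(\theta)&0\\0&e(-\theta)\end{bmatrix},\qquad
Y\longmapsto\begin{bmatrix}r&r^2-1\\1&r\end{bmatrix}
\begin{bmatrix}e(\phi)&0\\0&e(-\phi)\end{bmatrix}.
\]
Realize $a$ as a straight line on a flat punctured torus. It crosses the arc
dual to $Y$ always in the same direction. So, suitably oriented, it is
represented by a word $YX^{k_1}\cdots YX^{k_q}$ with $q\geq1$ and $k_i\in\Z$.
Expand the trace of this word as a sum of products of matrix entries. All
frequencies in $\phi$ lie between $-q$ and $q$. Frequency $q$ arises only from
the product of the upper left entries, which is
$r^qe\big((k_1+\dots+k_q)\theta\big)e(q\phi)$.
\end{proof}

The point $(\theta,\phi)=(\frac14,0)$ is dihedral, so $F$ fixes it. Choose
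$0<\epsilon<\frac14$ so small that, with
\[
J_0=(\tfrac14-\epsilon,\tfrac14+\epsilon),\qquad I=(-\epsilon,\epsilon),\qquad
V=J_0\times I,\qquad B=J_0\times\TT,
\]
we have $\overline{J_0}\subset J$ and $\gamma\overline V\subset A$ for all
$\gamma\in F$. The functions
\[\theta_\gamma=\theta\circ\gamma,\qquad\phi_\gamma=\phi\circ\gamma\]
are real analytic near $\overline V$.

\begin{lemma}\label{lem:nonlinear}
For $\gamma\in F$ and $\alpha\in J_0$, the function
$G(s)=\theta_\gamma(\alpha,s)$ on $I$ is not a polynomial of degree at most
two. In particular, $d\theta$ and $d\theta_\gamma$ are independent at all but
finitely many points of each segment $\{\alpha\}\times I$.
\end{lemma}

\begin{proof}
On $I$ we have
\[2\cos2\pi G(s)=\pm f_{\gamma^{-1}X}(\alpha,s),\]
and Lemma~\ref{lem:trig} applies to the right side. If $G$ is a polynomial,
the identity holds on all of $\R$. The right side has bounded derivative, which
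rules out degree two. If $G(s)=cs+c'$, the left side is
$e(c')e(cs)+e(-c')e(-cs)$. Comparing coefficients gives $|c|=q$ and
$r(\alpha)^q=1$, contradicting $r\ne1$. The last assertion follows because $G$
is nonconstant and analytic near $\overline I$.
\end{proof}

\subsection{Irrational characters}

Let $\Ir\subset\X$ be the set of irrational characters. A nondihedral point of
$\X$ with $|x|<2$ lies in $A$, and the dihedral points of $A$ have
$\theta=\frac14$. Hence
\[\Ir=\Gamma\cdot\{(\theta,\phi)\in A\mid\theta\notin\Q\}.\]
This is an invariant Borel set, conull in $\X$ by Lemma~\ref{lem:U}. Put
$B^*=(J_0-\Q)\times\TT$.

\begin{lemma}\label{lem:field}
Let $u\in\R^3$. Only finitely many numbers $2\cos2\pi\alpha$ with $\alpha\in\Q$
occur as coordinates of points of $\Gamma u$.
\end{lemma}

\begin{proof}
All these coordinates lie in the field generated by the coordinates of $u$.
The algebraic elements of a finitely generated extension of $\Q$ form a number
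field. The degree of $2\cos2\pi\alpha$ tends to infinity with the denominator
of $\alpha$.
\end{proof}

\begin{lemma}\label{lem:Bstar}
$\Ir=\Gamma\cdot B^*$.
\end{lemma}

\begin{proof}
Let $u=(\theta,\phi)\in A$ with $\theta$ irrational. The numbers $y(T^ju)$ are
dense in $[-2r,2r]$. So they take infinitely many values in the neighborhood
$2\cos2\pi J_0$ of $0$. By Lemma~\ref{lem:field}, one of these values is
$2\cos2\pi\alpha$ with $\alpha\in J_0-\Q$. Exchanging $x$ and $y$ takes the
corresponding point $T^ju$ into $B^*$.
\end{proof}

\section{Closed orbits and wandering domains}

Here we treat the characters which are not irrational, and the subgroups which
are too small to be ergodic. Both arguments rest on Lemma~\ref{lem:growth}.

\subsection{Closed orbits}

\begin{proposition}\label{prop:closed}
If $u\in\X-\Ir$, then $\Gamma u$ has no accumulation point in $\R^3$.
\end{proposition}

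\begin{proof}
We may assume $u\notin D$. By Lemma~\ref{lem:field}, only finitely many numbers
in $[-2,2]$ occur as coordinates of points of $\Gamma u$. On $S_t$ the pair
$(x,y)$ leaves at most two choices for $z$. So
\[Z=\Gamma u\cap\{|x|\le2,\ |y|\le2\}\]
is finite. If $t<2$, then $\Gamma u=Z$ and we are done. Suppose $t>2$.

\begin{claim*}
The set $\Gamma u\cap\{|x|\le2\}$ has no accumulation point.
\end{claim*}

Let $v$ belong to this set but not to $\langle T\rangle Z$. Then
$|f_{X^jY}(v)|>2$ for all $j$. Apply Lemma~\ref{lem:growth} to the triangles
$(X,X^jY,X^{j+1}Y)$. It shows that $X$ is the only curve $a$ with
$|f_a(v)|\le2$. Any two such points $v$ therefore differ by an element of the
stabilizer of $X$. It follows that the set in the Claim is a finite union of
$\langle T\rangle$--orbits. Those with $|x|<2$ are finite, since $\theta$ is
rational on them. Those with $x=\pm2$ have no accumulation point, since $T^2$
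is a nonzero translation on each line $(y\mp z)^2=t-2$. This proves the Claim.

Now suppose that distinct points $u_k\in\Gamma u$ converge to $v$. Then
$v\in\X$. By the Claim and the transitivity of $\Gamma$ on $\Cu$, for each
$a\in\Cu$ we have $|f_a(u_k)|>2$ for all large $k$. In particular
$|f_a(v)|\ge2$ for all $a$. By \eqref{eq:reduction}, after applying an element
of $\Gamma$ we may assume $x(v)=2$.

The numbers $y(T^jv)$, $j\in\Z$, then form an arithmetic progression with
difference $\pm\sqrt{t-2}$, and none of them vanishes. After applying a power
of $T$ we may assume $y(v)z(v)<0$. For large $k$, the coordinates of $u_k$
exceed $2$ in absolute value and exactly two of them are positive. A
sign-change takes $u_k$ into $(-\infty,-2)^3$, contradicting $u\notin\Omega$.
\end{proof}

\subsection{Subgroups with small limit set ($t>2$)}

\begin{proposition}\label{prop:converse}
Let $t>2$ and let $H'\subset\Gamma$ be any subgroup acting ergodically on $\X$.
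Then the image of $H'$ in $\PGL$ has limit set $\mathbb P^1(\R)$. If $H'$ is
finitely generated, it has finite index.
\end{proposition}

\begin{proof}
The open set $W=A\cap\{|y|>2,\ |z|>2\}$ is nonempty: take $\phi=-\theta/2$ and
let $\theta\to0$, so that $r\to\infty$. Let $O$ be the open arc with endpoints
$Y$ and $XY$ which contains $X$. For $u\in W$, the set
$\{a\in\Cu\mid|f_a(u)|\le2\}$ is nonempty, and it lies in $O$ by
Lemma~\ref{lem:growth}.

If the limit set is proper, some open arc is disjoint from its images under
all $h\in H'-\Sigma$. Since $\PSL$ is transitive on oriented Farey edges, this
arc contains $gO$ for some $g\in\Gamma$. Then $hgW\cap gW=\emptyset$ for all
$h\in H'-\Sigma$. As $\Sigma$ is finite and $\lambda$ has no atoms, $H'$ is not
ergodic. The last assertion holds because a finitely generated Fuchsian group
with full limit set is a lattice.
\end{proof}

\section{Ergodicity}

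In this section we prove the first assertion of the Theorem. The method is to
apply $T^j$ to an $H$--invariant object and let $j\to\infty$. The limit is
adapted to the ellipses of $A$, and by \eqref{eq:hj} it is invariant under an
element of $F$. Lemma~\ref{lem:nonlinear} forces such a limit to be trivial.

\subsection{Invariant sets}

\begin{proposition}\label{prop:ergodic}
The action of $H$ on $(\X,\lambda)$ is ergodic.
\end{proposition}

For $\psi\in L^2(A)$, write
$\langle\psi\rangle(\theta)=\int_\TT\psi(\theta,\phi)\,d\phi$.

\begin{lemma}\label{lem:mixing}
For $\gamma\in F$ and $\psi,\psi'\in L^2(A)$,
\[
\lim_{j\to\infty}\int_V\psi(T^{-j}u)\,\psi'(T^{-j}\gamma u)\,d\lambda(u)
=\int_V\langle\psi\rangle(\theta)\,\langle\psi'\rangle(\theta_\gamma)\,d\lambda .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:ergodic} assuming
Lemma~\ref{lem:mixing}]
Let $E$ be a measurable $H$--invariant set and put $p=\langle1_E\rangle$. Some
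$\gamma\in F$ equals $\gamma_j$ for infinitely many $j$. For these $j$ we have
$T^{-j}\gamma u=h_jT^{-j}u$, so $T^{-j}u$ and $T^{-j}\gamma u$ are either both
in $E$ or both outside it. Apply the lemma to $1_E$ and $1-1_E$, in both
orders. We obtain
\[p(\theta)\big(1-p(\theta_\gamma)\big)=0=\big(1-p(\theta)\big)p(\theta_\gamma),\]
and hence $p(\theta)=p(\theta_\gamma)\in\{0,1\}$, almost everywhere on $V$.

Let $\alpha\in J_0$. By Lemma~\ref{lem:nonlinear}, $(\theta,\theta_\gamma)$ are
local coordinates near some point of $\{\alpha\}\times I$. By Fubini's theorem,
$p$ is essentially constant near $\alpha$. As $J_0$ is connected, $p$ is
essentially constant on $J_0$. Thus $E$ is null or conull in $B$. Passing to the
complement if necessary, assume that $E\cap B$ is null.

Let $g\in\Gamma$. The same argument, for $g^{-1}E$ and $g^{-1}Hg$, shows that
$E$ is null or conull in $gB$. Each of $B$ and $gB$ contains four of the six
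points of $D$. So these open sets meet, and $E\cap gB$ must be null. The sets
$gB$ cover the conull set $\Ir$, by Lemma~\ref{lem:Bstar}. Hence $E$ is null.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mixing}]
All the integrals are bilinear in $\psi,\psi'$ and bounded by
$\|\psi\|_2\|\psi'\|_2$. So it suffices to treat $\psi=\chi(\theta)e(k\phi)$ and
$\psi'=\chi'(\theta)e(k'\phi)$, with $\chi,\chi'$ bounded. If $k=k'=0$, the two
integrals are equal for every $j$. Otherwise the right side is zero. The
integrand on the left is a fixed bounded function times
$e\big(-j(k\theta+k'\theta_\gamma)\big)$. By Lemma~\ref{lem:nonlinear}, the
function $k\theta+k'\theta_\gamma$ has nonzero differential almost everywhere,
so it pushes $\lambda|_V$ to an absolutely continuous measure on $\R$. The
Riemann--Lebesgue lemma finishes the proof.
\end{proof}

\subsection{Almost invariant sets}

\begin{proposition}\label{prop:strong}
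The action of $H$ on $(\X,\lambda)$ is strongly ergodic.
\end{proposition}

Let $S^*U$ be the circle bundle of cotangent rays of $U$, with its natural
$\Gamma$--action. We use the microlocal defect measures of Tartar~\cite{Ta} and
G\'erard~\cite{Ge}. Their theorem, transferred to $U$ by a partition of unity,
is as follows. If $\psi_k\to0$ weakly in $L^2_{\rm loc}(U)$, then there are a
subsequence and a Radon measure $m$ on $S^*U$ such that
\begin{equation}\label{eq:defect}
(P\psi_k,\psi_k)_{L^2(\lambda)}\longrightarrow\int_{S^*U}\sigma(P)\,dm
\end{equation}
for every classical pseudodifferential operator $P$ of order zero with
compactly supported kernel. Here $\sigma(P)$ is the principal symbol. Taking
$P$ to be a multiplication operator shows that $m$ projects to the weak limit
of $|\psi_k|^2\lambda$. For a related use of the cotangent action, in random
dynamics on closed manifolds, see DeWitt--Dolgopyat~\cite{DD}.

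\begin{lemma}\label{lem:defect}
If moreover $\psi_k\circ h-\psi_k\to0$ in $L^2_{\rm loc}(U)$ for some
$h\in\Gamma$, then $m$ is $h$--invariant.
\end{lemma}

\begin{proof}
The operator $R\psi=\psi\circ h$ is unitary, and $R^{-1}PR$ is an operator of
the same kind as $P$, with symbol $\sigma(P)\circ h^{-1}$. By hypothesis,
$(PR\psi_k,R\psi_k)-(P\psi_k,\psi_k)\to0$. So by \eqref{eq:defect}, $\sigma(P)$
and $\sigma(P)\circ h^{-1}$ have the same integral. Every smooth compactly
supported function on $S^*U$ is such a symbol.
\end{proof}

\begin{lemma}\label{lem:shear}
Let $m$ be a finite measure on $S^*A$. Every weak limit point of $T^j_*m$, as
$j\to\infty$, is carried by the rays through $\pm d\theta$.
\end{lemma}

\begin{proof}
By \eqref{eq:twist}, $T^j$ takes the covector $\xi\,d\theta+\eta\,d\phi$ to
$(\xi-j\eta)\,d\theta+\eta\,d\phi$. So the continuous function
$w=\eta^2/(\xi^2+\eta^2)$ satisfies $w\circ T^j\to0$ pointwise. By dominated
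convergence $\int w\,d(T^j_*m)\to0$. Hence $w$ vanishes almost everywhere for
any limit point.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strong}]
Suppose $\lambda'(E_k\triangle hE_k)\to0$ for all $h\in H$. Consider any
subsequence along which $1_{E_k}$ converges weak-$*$ in $L^\infty$. The limit is
$H$--invariant, hence a constant $c$ by Proposition~\ref{prop:ergodic}, and
$\lambda'(E_k)\to c$. It suffices to show that $c(1-c)=0$.

Put $\psi_k=1_{E_k}-c$. Then $\psi_k\to0$ and $\psi_k^2\to c(1-c)$ weak-$*$.
Lemma~\ref{lem:defect} gives an $H$--invariant measure $m$ on $S^*U$ projecting
to $c(1-c)\lambda$. The measure $T^j_*m$ has the same projection, and it is
$\gamma_j$--invariant by \eqref{eq:hj}. Choose a sequence $j\to\infty$ along
which $\gamma_j=\gamma$ is constant and $T^j_*m$ converges weakly. The limit
$m'$ is $\gamma$--invariant. It projects to $c(1-c)\lambda$, because the fibers
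of $S^*U$ are compact.

Since $\lambda(A)<\infty$, Lemma~\ref{lem:shear} shows that over $A$ the measure
$m'$ is carried by $\pm d\theta$. Since $\gamma V\subset A$, over $V$ it is also
carried by $\pm d\theta_\gamma$. These covectors are independent almost
everywhere on $V$, by Lemma~\ref{lem:nonlinear}. So $c(1-c)\lambda(V)=0$.
\end{proof}

\section{Dense orbits and invariant measures}

We now pass from almost every character to every irrational character.

\subsection{Spreading a measure}

\begin{proposition}\label{prop:spread}
Let $\nu$ be a nonzero finite Borel measure on $B^*$. The measures
\[\nu_N=\frac1N\sum_{j=1}^N(h_j)_*\big(\nu|_{T^{-j}V}\big)\]
have a subsequence converging weakly to a nonzero measure which is absolutely
continuous with respect to $\lambda$.
\end{proposition}

\begin{proof}[Proof of the Theorem assuming Proposition~\ref{prop:spread}]
The first assertion consists of Propositions~\ref{prop:ergodic} and
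\ref{prop:strong}.

If $u\in\X-\Ir$, then $Hu$ is closed and discrete by
Proposition~\ref{prop:closed}. Let $u\in\Ir$. By Lemma~\ref{lem:Bstar}, after
moving $u$ and conjugating $H$ we may assume $u\in B^*$. Take $\nu$ to be the
point mass at $u$. Each $\nu_N$ is carried by $Hu$, so the closure
$\overline{Hu}$ has positive area. By ergodicity it is conull in $\X$. Being
closed, it contains $U$, and so it equals $\X$ by Lemma~\ref{lem:U}. This proves
the second assertion.

Let $\mu$ be an $H$--invariant Radon measure on $\X$. Let $\mu_s$ be the part
of $\mu|_\Ir$ which is singular with respect to $\lambda$. It is again
$H$--invariant and Radon. Suppose $\mu_s\neq0$. By Lemma~\ref{lem:Bstar}, after
moving $\mu$ and conjugating $H$ we may assume that $\nu=\mu_s|_{B^*}$ is
nonzero. It is finite because $\overline B$ is compact. Invariance gives
$\nu_N\le\mu_s$ for all $N$, and this inequality passes to weak limits. So
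$\mu_s$ dominates a nonzero absolutely continuous measure, a contradiction.
Thus $\mu|_\Ir$ is absolutely continuous. Its density is $H$--invariant, hence
constant.

Finally let $\mu$ be nonzero and ergodic. If it is carried by $\Ir$, we have
just seen that it is a multiple of $\lambda$. Otherwise it is carried by
$\X-\Ir$. By ergodicity and second countability, $\mu$--almost every orbit is
dense in the support of $\mu$. The support is therefore a single closed
discrete orbit, and all its points have equal mass.
\end{proof}

\subsection{Equidistribution}

Proposition~\ref{prop:spread} depends on the following estimate. Sequences of
this kind were studied by Berend, Boshernitzan and Kolesnik~\cite{BBK}. We need
a localized, weighted form, which is proved in the Appendix.

\begin{lemma}\label{lem:sum}
Let $\alpha$ be irrational, $\beta\in\R$, and $I$ a bounded interval. Let
$\psi$ be continuous on $\overline I$. Let $G$ be real-valued and analytic on
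an open interval containing $\overline I$, with $G'''\not\equiv0$. Then
\[
\sum_{j=1}^N\ \sum_{s\in I\cap(\beta+j\alpha+\Z)}\psi(s)\,e\big(jG(s)\big)=o(N).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:spread} assuming
Lemma~\ref{lem:sum}]
Fix $\gamma\in F$ and $u=(\alpha,\beta)\in B^*$. Put
$G(s)=\theta_\gamma(\alpha,s)$ and
\[
\rho^N_{\gamma,u}=\frac1N\sum_{\substack{1\le j\le N\\ T^ju\in V}}
\delta_{T^{-j}\gamma T^ju}.
\]
These measures lie on the compact set
$K=\bigcup_{\gamma\in F}\theta_\gamma(\overline V)\times\TT\subset A$. We claim
that they converge weakly to
\[\rho_{\gamma,u}=G_*(ds|_I)\times d\phi .\]
This measure is absolutely continuous, since $G$ is analytic and nonconstant.

If $T^ju=(\alpha,s)$ with $s\in I$, then by \eqref{eq:twist}
\[T^{-j}\gamma T^ju=\big(G(s),\ \phi_\gamma(\alpha,s)-jG(s)\big).\]
So for $\chi$ continuous and $k\in\Z$, the integral of $\chi(\theta)e(k\phi)$
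against $\rho^N_{\gamma,u}$ is
\[
\frac1N\sum_{j=1}^N\ \sum_{s\in I\cap(\beta+j\alpha+\Z)}
\chi\big(G(s)\big)\,e\big(k\phi_\gamma(\alpha,s)\big)\,e\big(-kjG(s)\big).
\]
For $k=0$ this tends to $\int_I\chi(G(s))\,ds$, because $\beta+j\alpha$ is
equidistributed in $\TT$. For $k\ne0$ it tends to zero, by Lemma~\ref{lem:sum}
applied to $-kG$; the hypothesis there holds by Lemma~\ref{lem:nonlinear}.
These test functions span a dense subspace of $C(K)$, which proves the claim.

The measures $\nu_N$ also lie on $K$. By equidistribution and dominated
convergence, their masses
\[\int\frac{\#\{1\le j\le N\mid T^ju\in V\}}N\,d\nu(u)\]
tend to $2\epsilon\,\nu(B^*)>0$. So a subsequence has a nonzero weak limit
$\nu_\infty$. Since every $\gamma_j$ lies in $F$,
\[\nu_N\le\sum_{\gamma\in F}\int\rho^N_{\gamma,u}\,d\nu(u).\]
Testing against nonnegative continuous functions and using dominated
convergence again, we get
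\[\nu_\infty\le\sum_{\gamma\in F}\int\rho_{\gamma,u}\,d\nu(u).\]
The right side vanishes on every Borel set of zero area.
\end{proof}

\section*{Appendix: An oscillating sum}

We prove Lemma~\ref{lem:sum} by viewing its left side as a sum over a plane
lattice. The tool is van der Corput's third derivative test
(Titchmarsh~\cite{Ti}, Theorem~5.11). If $\Phi$ is a real $C^3$ function with
$0<\Delta\le|\Phi'''|\le C\Delta$ on an interval of length at most $L$, then the
sum over the integers $k$ in that interval satisfies
\begin{equation}
\Big|\sum_k e\big(\Phi(k)\big)\Big|\ll_C L\Delta^{1/6}+L^{1/2}\Delta^{-1/6}+1 .
\tag{$*$}
\end{equation}
Below, constants implied by $\ll$, $\asymp$ and $O$ are independent of $N$.

\subsection*{A-1 The lattice}
The lattice $\{(j/N,\ j\alpha+i)\mid i,j\in\Z\}$ has covolume $1/N$. Let
$\Lambda_N$ be its translate by $(0,\beta)$. Choose a reduced basis $v,v'$ of
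the lattice, depending on $N$. Thus $|v|\le|v'|$ and the angle between them lies
in $[\pi/3,2\pi/3]$, so
\[|v|\,|v'|\asymp N^{-1},\qquad |v|\ll N^{-1/2}.\]
Write $v=(j/N,\ j\alpha+i)$. For large $N$ we have $j\neq0$, and
$N|v|\ge\max(|j|,N|j\alpha+i|)$. Since $\alpha$ is irrational, it follows that
\[N|v|\to\infty,\qquad |v'|\to0 .\]
The fundamental parallelogram therefore shrinks to a point. So each fixed
rectangle $R$ contains $N\operatorname{area}(R)+o(N)$ points of $\Lambda_N$.

By this count we may approximate $\psi$ uniformly by step functions, and
discard small neighborhoods of the finitely many zeros of $G'''$ in
$\overline I$. We may thus assume that $\psi=1$, that $I$ is compact, and that
$G'''$ has no zero in $I$. Put
\[R=[0,1]\times I,\qquad\Psi(w,s)=wG(s).\]
We must show that
\begin{equation}
\sum_{p\in\Lambda_N\cap R}e\big(N\Psi(p)\big)=o(N).\tag{$**$}
\end{equation}
It is enough to do so along any sequence of $N$ for which $v/|v|$ and $v'/|v'|$
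converge. Call the limits $d$ and $d'$.

\subsection*{A-2 Summing along lines}

\begin{claim*}
Let $(v_0,d_0)$ be $(v,d)$ or $(v',d')$, and put $L=1/|v_0|$. Suppose that
$L\ll Q_N\ll L^2$, that $\Psi_N\to\Psi_\infty$ in the real space $C^3(R)$, and
that the directional derivative $\partial_{d_0}^3\Psi_\infty$ is nonzero almost
everywhere on $R$. Then
\[\sum_{p\in\Lambda_N\cap R}e\big(Q_N\Psi_N(p)\big)=o(N).\]
\end{claim*}

\begin{proof}
In both cases $L\to\infty$ and $N/L\to\infty$. The zero set of
$\partial_{d_0}^3\Psi_\infty$ is compact and null. In a fine grid on $R$, the
closed cells meeting it have arbitrarily small total area. So it suffices to
treat one closed cell $R'$ which avoids it.

The points of $\Lambda_N$ lie on lines parallel to $v_0$, spaced $L/N$ apart,
and $O(N/L)$ of these lines meet $R'$. On each line the points in $R'$ are
$p+kv_0$, with $k$ in an interval of length $O(L)$. For large $N$, the function
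$\Phi(k)=Q_N\Psi_N(p+kv_0)$ satisfies $|\Phi'''|\asymp Q_NL^{-3}$ on this
interval, uniformly over the lines. Thus $(*)$ applies with
$L^{-2}\ll\Delta\ll L^{-1}$, and each line contributes $O(L^{5/6})$. The total
is $O(NL^{-1/6})$.
\end{proof}

\subsection*{A-3 Conclusion of the proof of Lemma~\ref{lem:sum}}
Write $d=(a,b)$. Suppose first that $b\ne0$. Then
\[\partial_d^3\Psi=3ab^2G''(s)+b^3wG'''(s)\]
vanishes for at most one $w$ for each $s\in I$. Also
$|v|^{-1}\ll N\ll|v|^{-2}$. The Claim, with $v_0=v$, $Q_N=N$ and
$\Psi_N=\Psi$, gives $(**)$.

Now suppose $d=(\pm1,0)$. Then $d'=(a',b')$ has $b'\ne0$. For a fixed integer
$l\ne0$, put
\[
Q_N=N|v|\asymp|v'|^{-1},\qquad
\Psi_N(p)=\frac{\Psi(p+lv)-\Psi(p)}{|v|}.
\]
Then $\Psi_N\to\pm lG(s)$ in $C^3(R)$. The third derivative of this limit in
the direction $d'$ is $\pm l\,b'^3G'''(s)$, which does not vanish. So the Claim
applies with $v_0=v'$. Define $c(p)=e(N\Psi(p))$ for $p\in R$ and $c(p)=0$
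otherwise. Only $o(N)$ points of $\Lambda_N$ lie within $|lv|$ of $\partial R$.
Hence
\[\sum_{p\in\Lambda_N}c(p+lv)\,\overline{c(p)}=o(N)\qquad(l\neq0).\]

Fix $m\ge1$ and put $c_m(p)=\frac1m\sum_{l=1}^mc(p+lv)$. The functions $c$ and
$c_m$ have the same sum over $\Lambda_N$. For large $N$, $c_m$ is supported
within distance one of $R$. Expanding the square and using the last estimate
gives
\[\sum_{p\in\Lambda_N}|c_m(p)|^2=\frac{N\operatorname{area}(R)}m+o(N).\]
By the Cauchy--Schwarz inequality,
\[\limsup_{N\to\infty}\ \frac1{N^2}\Big|\sum_{p\in\Lambda_N}c(p)\Big|^2\le\frac Cm,\]
where $C$ depends only on $R$. Letting $m\to\infty$ gives $(**)$. This proves
Lemma~\ref{lem:sum}, and with it the Theorem.\qed

\end{document}
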